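# Testing many hypotheses by convex optimization: the price of efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hypotheses that are unions of convex sets of parameters, $M$ sets in all, in the Gaussian, Poisson and Discrete observation schemes. The known efficient tests are guaranteed to succeed with $O(\ln M)$ times as many observations as the best test. We ask how much of this factor is needed. When every hypothesis is convex, we reduce it to $O(\ln\ln M)$ in all three schemes. For unions in the Gaussian scheme we reduce it to $O(\ln^{3/4}M)$ in general, and to $(\ln M)^{1/2+o(1)}$ when the sets outside one hypothesis have dimension polylogarithmic in $M$. The exponent $1/2$ is optimal. Even for one convex set against $M$ points, a test that solves polynomially many convex programs loses a factor of order $\sqrt{\ln M}$, and losing only a constant factor requires $M^{\Omega(\ln M)}$ programs.

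## 1 Introduction

This paper studies how many observations are lost when a test has to be computed by convex optimization. For two convex hypotheses, Goldenshluger, Juditsky and Nemirovski [9], continuing work of Le Cam [15] and Birgé [1], showed that the loss is at most a constant factor. They handle several hypotheses, and unions of convex sets, by aggregating pairwise tests. With $M$ convex sets and a fixed risk, the resulting test is optimal within a factor $O(\ln M)$ [9, Proposition 3.4]. The same building block underlies the theory developed in [13] and the recent work [14].

This factor is not the usual statistical cost of multiplicity, because the best test pays that cost too. It may be an artifact of pairwise aggregation, or it may reflect a real obstacle to efficient computation. We show that it is some of each. The number of *hypotheses* costs at most an iterated logarithm. The number of *convex sets within one hypothesis* costs at least the square root of a logarithm. In the Gaussian scheme we construct a test that attains this square root, up to lower-order factors, on a wide class of problems, and that improves on $\ln M$ by a power on all problems. To our knowledge, neither a general guarantee better than $O(\ln M)$ nor an unbounded lower bound was known.

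Related work addresses other situations. Least favorable priors can be computed numerically when the parameter sets can be discretized [8]. Efficient detection under particular geometric constraints is studied in [16]. A square-root relation of a different kind, between testing and estimation, is proved in [12].

We borrow several ideas:

- Section 3 combines Fano's argument with Csiszár's information projections [4].
- Section 4 uses Ingster's second-moment computation [11] and error-correcting output codes [5].
- The reuse of observations in Section 4 rests on the perceptron argument, on lazy updates [10], and on the description-length analysis of holdout samples [2, 6, 7].
- The lower bound hides a spike in a ball, as in oracle lower bounds for the radius of a convex body [3].

The paper is organized as follows. Section 2 states the main result. Section 3 reduces the number of candidate sets in all three schemes. Section 4 treats Gaussian unions, and Section 5 gives two illustrations. Proofs are in the appendix.

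## 2 Situation and main result

### 2.1 Assumptions and goal

We observe $K$ independent copies of $\omega\sim p_\mu$, $\mu\in\mathbb R^m$, in one of the following schemes.

- *Gaussian:* $\omega\sim\mathcal N(\mu,I)$.
- *Poisson:* the entries of $\omega$ are independent Poisson variables with means $\mu_1,\dots,\mu_m$.
- *Discrete:* $\omega$ takes values $1,\dots,m$ with probabilities $\mu_1,\dots,\mu_m$.

We are given $M\ge3$ nonempty convex compact sets of parameters $X_1,\dots,X_M$, called *pieces*. For some $R\ge1$, their points have entries in $[-R,R]$ in the Gaussian scheme and in $[1/R,R]$ in the other two. The pieces are divided into groups of at most $r$. Hypothesis $\mathcal H_\ell$ states that $\mu$ lies in a piece of group $\ell$. We write $d$ for the largest dimension of a piece outside the first group. Thus $d\le m$, and the pieces of $\mathcal H_1$ do not affect $d$.

A test, possibly randomized, accepts one hypothesis. Its *risk* is the largest probability, over $\mu\in\bigcup_iX_i$, of not accepting a true hypothesis. We assume that there is a *benchmark*: a test of arbitrary computational cost that uses $\bar K$ observations and has risk at most $1/4$.

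A *convex step* is the exact minimization of a closed convex function, possibly taking the value $+\infty$, over $X_1\times\dots\times X_M$. Any minimizer may be returned. Membership, separation, projection and linear optimization queries are all convex steps, as are the programs that produce the pairwise tests of [9].

A test is *efficient* if it accesses the pieces only through convex steps, and the number of these steps and of its other arithmetic and sampling operations is polynomial in $M,m,K,R$. Our tests use only linear, quadratic and relative entropy objectives, with polynomially many linear constraints. The goal is an efficient test of risk at most $1/4$ with $K/\bar K$ as small as possible.

Throughout, $O(1)$ denotes absolute constants and $\|\cdot\|$ is the Euclidean norm.

### 2.2 Main result

**Theorem 2.1.** *Let $t=3+\ln r$.*

*(i) In each of the three schemes there is an efficient test with risk at most $1/4$ and*
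$$K\le O(1)\,\bar K\,[\ln\ln M+t].$$

*(ii) In the Gaussian scheme there is an efficient test with risk at most $1/4$ and*
$$K\le O(1)\,\bar K\Big[\ln\ln M+\min\Big\{t^{3/4},\ \sqrt t\,\big(\ln^2t+\ln(d+2)\big)\Big\}\Big].$$

*(iii) Let $Q\ge M\ge10^4$ and $\bar K\ge1$. There is a family of Gaussian problems in dimension $\lceil64\ln Q\rceil$ with the following properties. In each problem $\mathcal H_1$ is one convex set, $\mathcal H_2$ consists of $M$ points, and a benchmark with $\bar K$ observations exists. Every test that makes at most $Q$ convex steps and uses*
$$K\le\bar K\,\frac{\ln M}{520\sqrt{\ln Q}}$$
*observations has risk greater than $0.4$ on some problem of the family. No restriction is placed on its other computations.*

**Remarks.** Take $Q=M^s$ in (iii), with $s$ fixed. Efficient tests must then lose a factor of order $\sqrt{\ln M}$, already when $d=0$. By (ii), the worst-case price of efficiency in the Gaussian scheme is therefore
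$$(\ln M)^{1/2+o(1)}\qquad\text{whenever }\ \ln(d+2)=(\ln M)^{o(1)}.$$
Part (iii) also shows that a bounded ratio $K/\bar K$ requires $M^{\Omega(\ln M)}$ convex steps. The constant-factor theorem of [9] thus has no efficient extension to unions.

The tests do not use the benchmark. Given $K$, one runs them with the largest $\bar K$ that the bound permits. Risk $\epsilon$ is obtained by a majority vote over $O(1)\ln(1/\epsilon)$ repetitions.

Three questions remain open. We do not know whether the term $\ln\ln M$ is needed. When several Gaussian hypotheses have pieces of high dimension, we locate the exponent only between $1/2$ and $3/4$. In the Poisson and Discrete schemes we do not improve the dependence on $r$. We have made no attempt to obtain practical constants.

## 3 Multiple hypotheses case

We first discard all but $r^{O(1)}e^{O(1)}$ of the pieces.

**Slices.** By randomization, a Gaussian or Poisson observation can be split into $1/\delta$ independent *slices* of duration $\delta$. A slice has distribution $\mathcal N(\delta\mu,\delta I)$, respectively independent Poisson entries with means $\delta\mu_k$. In the Discrete scheme, the counts from a Poisson(1) number of observations form a Poisson observation with the same $\mu$, and we slice that.

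Let $\mathrm{KL}(x,c)$ be the Kullback–Leibler divergence for one observation. It equals $\frac12\|x-c\|^2$ in the Gaussian scheme and $\sum_k[x_k\ln(x_k/c_k)-x_k+c_k]$ in the other two. Put $\langle a,b\rangle_c=a^Tb$ in the first case and $\langle a,b\rangle_c=\sum_ka_kb_k/c_k$ in the second. Direct computation shows that the log-likelihood ratio $\phi_{x,c}$ of $x$ to $c$ on a slice satisfies
$$\mathbf E_\mu\phi_{x,c}=\delta\big[\mathrm{KL}(x,c)+\nabla_x\mathrm{KL}(x,c)^T(\mu-x)\big],\qquad
\mathbf E_\mu e^{\phi_{x,c}}=e^{\delta\langle x-c,\mu-c\rangle_c}.\tag{1}$$

**Construction and result.** Set $\gamma=3/(4\bar K)$, $A=6mR^3$ and $\delta=1/\lceil6MA^2/\gamma\rceil$. Start with weights $w_i=1/M$. Before each slice, solve the convex program
$$I(w)=\min\Big\{\sum_iw_i\,\mathrm{KL}(x_i,c):\ x_i\in X_i,\ c=\sum_iw_ix_i\Big\}.\tag{2}$$
After observing the slice $\omega$, replace $w$ by the probability vector
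$$w_i^+=Z^{-1}w_i^{1-\gamma\delta}\exp\{\phi_{x_i,c}(\omega)-\delta\,\mathrm{KL}(x_i,c)\},$$
where $Z$ normalizes. Stop after total duration $T=\lceil\gamma^{-1}\ln\ln M\rceil$. The *shortlist* consists of the pieces with $w_i\ge e^{-32t}$.

**Proposition 3.1.** *The construction is efficient and uses $O(1)T$ observations. The shortlist has at most $e^{32t}$ pieces. If $\mu\in X_i$, it contains $X_i$ with probability at least $15/16$.*

Pairwise tests on the shortlist then give Theorem 2.1(i).

## 4 Testing unions

We now work in the Gaussian scheme. Grouping the observations in blocks of $\bar K$ and rescaling, we may assume $\bar K=1$. By Brownian interpolation, $K$ observations can be divided into independent portions of arbitrary durations with sum $K$. A portion of duration $s$ is equivalent to one observation from $\mathcal N(\mu,I/s)$. We therefore count *observation time*.

Only the shortlist is retained. It has $N\le e^{\Lambda}$ pieces, where $\Lambda=32t$. Suppose for now that the hypotheses are divided into two *sides* and that we must find the true side. The benchmark does this with risk at most $1/4$.

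The test rests on a dichotomy. If the pieces are spread out, with mean squared distance at least $h$ from every point, then new observations reduce their weight at an exponential rate of order $h$. This can last for time $O(\Lambda/h)$ only. If the pieces are not spread out, the existence of the benchmark forces many of them to be displaced along a few directions, by at least a multiple of $h^{-1/2}$. We then measure $\mu$ in these directions. The second case can recur many times, so these measurements must reuse the same observations. Balancing $\Lambda/h$ against $h$ produces the square root.

### 4.1 Reusing observations

A *responder* receives up to $q$ unit vectors $a$, one at a time, and tries to report each $a^T\mu$ within accuracy $\alpha$. Its other inputs are a *pilot* $\omega_0\in\mathbb R^m$, a bound $D>0$ and a failure probability $\epsilon\in(0,1)$. Let $L\ge2$ be the smallest integer with $2^{L-2}>8D(L+1)^2/\alpha^2$, and set
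$$\eta=\frac{\alpha}{L+1},\qquad n=2Lq+2^{L-2},\qquad \sigma^2=\frac{\eta^2}{16\ln(e(L+1)n/\epsilon)}.$$
The responder holds independent $\omega_1,\dots,\omega_L\sim\mathcal N(\mu,\sigma^2I)$. For each *level* $l=1,\dots,L$ it keeps a vector $v_l$, initially zero, which approximates $g_l=\omega_l-\omega_{l-1}$.

> On receiving $a$, for each $l$ and each $s=\pm1$, repeat the update $v_l\leftarrow v_l+s\eta a$ while $s\,a^T(g_l-v_l)>\eta$. Then answer $a^T(\omega_0+v_1+\dots+v_L)$. *Give up* as soon as the total number of updates, over all questions, reaches $2^{L-2}$.

The observation time is
$$L/\sigma^2\le O(1)\,\alpha^{-2}L^3\big(L+\ln(q/\epsilon)\big),\qquad L\le O(1)\ln(2+D/\alpha^2).\tag{3}$$

**Proposition 4.1.** *Let each question be a function of the earlier answers and of outside random variables which, jointly with $\omega_0$, are independent of $\omega_1,\dots,\omega_L$. Let $\Pi$ be the orthogonal projector onto the span of the questions. With probability at least $1-\epsilon$, all answers have error at most $\alpha$, and the responder gives up only if $\|\Pi(\omega_0-\mu)\|^2>D$.*

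*Call the pilot* fresh *if $\omega_0\sim\mathcal N(\mu,I)$ is independent of the outside variables and $D=q/\epsilon$. With a fresh pilot, $\|\Pi(\omega_0-\mu)\|^2>D$ has probability at most $\epsilon$.*

The lower bound of order $\sqrt q$ in [17] concerns answers formed by adding noise to the full-sample statistic, and does not apply here.

### 4.2 Directions supplied by the benchmark

Fix $h\ge1$. Let $\mathcal K$ be the set of powers of two in $[1,10^4h]$, and put $\alpha_k=k/(4000\sqrt h)$ for $k\in\mathcal K$.

**Proposition 4.2.** *Let $\nu_i$, $i\in S$, be positive weights with total at least $0.99$ and with total at most $1/2$ on each side. Let $x_i\in X_i$, $c\in\mathbb R^m$ and $\Delta_i=x_i-c$ satisfy $\sum_{i\in S}\nu_i\|\Delta_i\|^2\le h$. One can efficiently find sets $U_k$, $k\in\mathcal K$, of at most $100e^k$ unit vectors such that*
$$\nu\{i\in S:\ u^T\Delta_i>4\alpha_k\text{ for some }k\in\mathcal K,\ u\in U_k\}\ge0.3 .$$

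### 4.3 Construction and result

Let $1\le h\le\Lambda$, and set
$$B=\Lambda^2,\qquad\delta=\frac1{4B^2},\qquad\beta=\frac{\alpha_1^4}{16B^2h}.$$

**Responders.** We use a *coarse* responder of accuracy $B/2$ and, for each $k\in\mathcal K$, a responder of accuracy $\alpha_k$. Each has its own observations and has $\epsilon=10^{-3}/(1+|\mathcal K|)$. Their values of $q$ are the bounds (8) below.

The coarse responder and those with $k\le\theta:=\ln(d+2)+\ln\Lambda$ have fresh pilots. The others have $D=16(d+1+2\Lambda)$ and share a *least squares pilot*. To obtain it, take one separate observation and find the nearest point in the union of the affine hulls of the shortlisted pieces outside $\mathcal H_1$.

**State.** We maintain a polyhedron $\mathcal C$, initially $\mathbb R^m$. Whenever a responder of accuracy $\alpha$ answers $y$ to a question $a$, we intersect $\mathcal C$ with $\{z:|a^Tz-y|\le\alpha\}$. A piece is *alive* while it meets $\mathcal C$. Each piece has a weight $W_i$, initially 1, which is set to zero when the piece dies. The total weights of the two sides are $W^{(1)}$ and $W^{(2)}$.

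**A round.** At the start of a round put $\nu_i=W_i/(2W^{(j)})$ for $i$ on side $j$. These numbers stay fixed during the round.

1. Let $S$ index the alive pieces. If $\nu(S)<1-\beta$, end the round. It is of *type a*.
2. Solve
$$J=\min\Big\{\sum_{i\in S}\nu_i\|x_i-c\|^2:\ x_i\in X_i\cap\mathcal C,\ c\in\mathbb R^m\Big\}$$
and put $\Delta_i=x_i-c$. Send the directions of all nonzero $\Delta_i$ to the coarse responder. If a piece dies, return to step 1. Otherwise compute $b_i=\min\{\Delta_i^Tx:x\in X_i\cap\mathcal C\}$ with the updated $\mathcal C$.
3. If $J<h$, construct the sets $U_k$ of Proposition 4.2, send the vectors of $U_k$ to responder $k$, and return to step 1.
4. If $J\ge h$, observe a new slice $\omega\sim\mathcal N(\delta\mu,\delta I)$. For each $i\in S$ with $\|\Delta_i\|\le4B$, multiply $W_i$ by
$$F_i=\exp\Big\{\tfrac14(\Delta_i^T\omega-\delta b_i)+\tfrac{\delta}{32}\|\Delta_i\|^2\Big\}.$$
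For the other $i$ put $F_i=1$. End the round. It is of *type b*.

**Decision.** Before each round, if one side has weight below $10^{-3}$, accept the other side. Failing that, let $n_a,n_b$ count the completed rounds of each type, and stop with an arbitrary decision if
$$\beta n_a+\delta hn_b/16>2\Lambda.\tag{4}$$
If a responder gives up, accept the side containing $\mathcal H_1$.

**Proposition 4.3.** *The test is efficient. If $\mu$ lies in a shortlisted piece, the test finds the true side with probability at least $0.99$. Its observation time is at most*
$$O(1)\Big[\Lambda/h+h\ln^4\Lambda+h\min\{h,\ln(d+2)\}^2\Big].$$

Optimizing $h$ and running the test for several divisions into sides gives Theorem 2.1(ii).

## 5 Case studies

**Event detection.** In the Gaussian detection problem of [9, Section 4.2] one observes $A(v+s)$ in white noise. The nuisance $v$ lies in a convex compact set $\mathcal V\ni0$. The signal $s$ is either zero or one of $n$ known signatures, the $i$-th with amplitude at least $\rho_i$ in absolute value and at most a given bound. At fixed risk, the test of [9] is optimal within a factor $O(\sqrt{\ln n})$ in amplitude.

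Suppose some test attains risk $1/4$ for the profile $(\rho_i)$. Theorem 2.1(ii) does so efficiently at noise variance smaller by a factor $\kappa=O(\ln^{3/4}n)$. Multiply all sets by $\sqrt\kappa$ and use $\mathcal V\subset\sqrt\kappa\,\mathcal V$. This gives an efficient test at the original noise level for the profile $(\sqrt\kappa\rho_i)$. The amplitude factor is thus $O(\ln^{3/8}n)$ for every nuisance set. It is $(\ln n)^{1/4+o(1)}$ if $\dim\mathcal V$ is polylogarithmic in $n$.

**Sparse alternatives.** Let the null hypothesis be any convex compact set. Let the alternative be the image under $A$ of a union of convex compact sets of $s$-sparse vectors in $\mathbb R^n$, one for each signed support. Then $d\le s$ and $M\le1+(2n)^s$. With $n^{O(s)}$ convex steps, up to polynomial factors in the other parameters, the guaranteed loss in sample size falls from $O(s\ln n)$ to $\sqrt{s\ln n}$ times a power of $\ln(s\ln n)$.

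## Appendix A. Proofs

### A.1 Proofs of Proposition 3.1 and Theorem 2.1(i)

**1°.** Let $(x_i),c$ solve (2). Let $\pi_i$ be the probability, under the parameter $c$, that the benchmark accepts the hypothesis containing $X_i$. Under $x_i$ this event has probability at least $3/4$. By data processing,
$$\bar K\,\mathrm{KL}(x_i,c)\ge\tfrac34\ln(1/\pi_i)-\ln2 .$$
Since $\sum_i\pi_i\le r$, Gibbs' inequality gives $\sum_iw_i\ln(1/\pi_i)\ge\mathrm{Ent}(w)-\ln r$, where $\mathrm{Ent}$ is Shannon entropy. As $\frac43\ln2<1$, we obtain
$$I(w)\ge\gamma\,[\mathrm{Ent}(w)-\ln r-1].\tag{5}$$

**2°.** Let $\mu\in X_i$, and condition on the past. For any points $x_j$, the function $c\mapsto\sum_jw_j\mathrm{KL}(x_j,c)$ is minimized at $\sum_jw_jx_j$. The constraint on $c$ in (2) may therefore be dropped. Hence $x_i$ minimizes $\mathrm{KL}(\cdot,c)$ on $X_i$, and (1) gives $\mathbf E\phi_{x_i,c}\ge\delta\,\mathrm{KL}(x_i,c)$. Writing $V_j=\ln(1/w_j)$, we get
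$$\mathbf EV_i^+\le(1-\gamma\delta)V_i+\mathbf EZ-1 .$$
Again by (1), $\mathbf EZ=\sum_jw_je^{\delta s_j}$, where
$$s_j=\gamma V_j+\langle x_j-c,\mu-c\rangle_c-\mathrm{KL}(x_j,c),\qquad|s_j|\le V_j+A .$$
Since $\sum_jw_j(x_j-c)=0$, we have $\sum_jw_js_j=\gamma\,\mathrm{Ent}(w)-I(w)$. Moreover,
$$w_js_j^2e^{\delta|s_j|}\le e^{(1-V_j)/2}(V_j+A)^2\le6A^2 .$$
Using $e^s\le1+s+s^2e^{|s|}$ and (5), we conclude that
$$\mathbf EZ-1\le\gamma\delta(\ln r+1)+6MA^2\delta^2\le\gamma\delta(\ln r+2).$$

**3°.** Iterating over the $T/\delta$ slices gives $\mathbf EV_i\le e^{-\gamma T}\ln M+\ln r+2\le t$. Since $V_i\ge0$, Markov's inequality shows that $X_i$ is omitted with probability at most $1/32$. The bound on the size of the shortlist follows from $\sum_jw_j=1$.

In the Discrete scheme we need a Poisson($T$) number of observations. We allot $32T$, which fails with probability at most $1/32$. This proves the proposition.

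**4°.** We use the following result of [9, Theorem 2.1 and Section 2.4.1]. For two convex compact sets in any of the three schemes, one convex program yields a test whose error probabilities on $K'$ observations are at most $\varepsilon_\star^{K'}$. If some test on $\bar K$ observations has both error probabilities at most $\epsilon\le1/2$, then $\varepsilon_\star^{\bar K}\le2\sqrt{\epsilon(1-\epsilon)}$.

For pieces from different hypotheses this gives $\varepsilon_\star^{\bar K}\le\sqrt3/2$. Run all such pairwise tests within the shortlist on $O(1)\bar Kt$ new observations. Accept the hypothesis of a piece that wins all its comparisons. Two such pieces cannot belong to different hypotheses. By the union bound, a shortlisted true piece wins all its comparisons with probability at least $15/16$. This proves (i). ∎

### A.2 Proof of Proposition 4.1

Let $N_l$ be the final number of updates at level $l$. Put $T_l=N_l+\dots+N_L$ and $T_0=T_1$.

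**1°.** Each update decreases $\|g_l-v_l\|^2$ by at least $\eta^2$. At the end of the run, therefore,
$$N_l\eta^2\le2g_l^Tv_l-\|v_l\|^2 .$$
Define
$$Y_1(v)=2(\omega_1-\mu)^Tv-\tfrac12\|v\|^2,\qquad Y_l(v)=2g_l^Tv-\|v\|^2\quad(l\ge2).$$
Since $v_1$ lies in the span of the questions,
$$N_1\eta^2\le2\|\Pi(\omega_0-\mu)\|^2+Y_1(v_1),\qquad N_l\eta^2\le Y_l(v_l)\quad(l\ge2).\tag{6}$$
For every fixed $v$ and every $l$, the Gaussian moment formula gives $\mathbf E\exp\{Y_l(v)/(4\sigma^2)\}=1$.

**2°.** Fix $l$. Condition on the outside variables, on $\omega_0$, and on the $\omega_j$ with $j\le l-2$. These variables are independent of the function $Y_l$.

A run makes at most $n$ comparisons of the form "$s\,a^T(g_j-v_j)>\eta$". Let $E\subset\{1,\dots,n\}$ be the set of positions of the comparisons that cause an update at a level $j\ge l-1$. Then $|E|=T_{l-1}$. Comparisons at lower levels can be evaluated from the conditioned variables, so $E$ determines the whole run.

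In the same way every subset $E$ defines a simulated run and a final vector $v_l(E)$, which is independent of $Y_l$. Thus
$$\mathbf E\sum_En^{-|E|}\exp\{Y_l(v_l(E))/(4\sigma^2)\}=(1+1/n)^n\le e .$$
By Markov's inequality, outside an event of probability $\epsilon/(L+1)$ the sum is at most $e(L+1)/\epsilon$. Keeping only the term of the actual run, we obtain
$$Y_l(v_l)\le\eta^2T_{l-1}/4 .$$
For $T_{l-1}\ge1$ this follows from the choice of $\sigma$. For $T_{l-1}=0$ it holds because $v_l=0$.

**3°.** Suppose this bound holds for all $l$. By (6), $N_l\le T_{l-1}/4$ for $l\ge2$. Downward induction, using $T_l=N_l+T_{l+1}$ and $T_{L+1}=0$, gives $T_l\le T_{l-1}/2$ for $l\ge2$. Since $T_1\le2^{L-2}$, it follows that $T_L=0$.

It also follows that $N_1\ge T_1/2$. The first inequality of (6) then gives
$$T_1\le8\|\Pi(\omega_0-\mu)\|^2/\eta^2 .$$
Giving up means that $T_1=2^{L-2}>8D/\eta^2$. It therefore implies $\|\Pi(\omega_0-\mu)\|^2>D$.

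**4°.** By telescoping, every answer is within $L\eta$ of $a^T\omega_L$. When $T_L=0$, the run coincides with the simulated run in which level $L$ is never updated. The questions of that run are independent of $\omega_L$. They all satisfy $|a^T(\omega_L-\mu)|\le\eta$, except with probability $2qe^{-\eta^2/(2\sigma^2)}\le\epsilon/(L+1)$. The errors are then at most $(L+1)\eta=\alpha$. The $L+1$ exceptional events have total probability at most $\epsilon$.

**5°.** Let the pilot be fresh, and condition on all other variables. Let $e_1,e_2,\dots$ be the Gram–Schmidt orthonormalization of the questions. The vector $e_j$ depends on $\omega_0$ only through $e_1^T\omega_0,\dots,e_{j-1}^T\omega_0$. Given these values, $e_j^T(\omega_0-\mu)$ is standard normal. Hence $\mathbf E\|\Pi(\omega_0-\mu)\|^2\le q$, and Markov's inequality completes the proof. ∎

### A.3 Proof of Proposition 4.2

**1°.** Start with $G=\{i\in S:\|\Delta_i\|^2\le100h\}$, which has weight at least $0.98$. For each $k\in\mathcal K$ in turn, repeat the following operation as long as possible. Find $j\in G$ for which the set
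$$E_{jk}=\{i\in G:\Delta_i^T\Delta_j>k/100\}$$
has weight greater than $e^{-k}/100$. Add $u=\Delta_j/\|\Delta_j\|$ to $U_k$, and remove $E_{jk}$ from $G$.

Clearly $|U_k|\le100e^k$. Every removed index satisfies $u^T\Delta_i>k/(1000\sqrt h)=4\alpha_k$. It suffices to show that the final set $G$ has weight at most $0.68$.

**2°.** For $i,j\in G$, an inner product $\Delta_i^T\Delta_j$ exceeding $0.01$ lies in $(k/100,k/50]$ for some $k\in\mathcal K$. For every $j$ in the final $G$ we therefore have
$$\sum_{i\in G}\nu_i\big(e^{\Delta_i^T\Delta_j}-1\big)_+\le e^{0.01}-1+\sum_{k\in\mathcal K}\frac{e^{-k+k/50}}{100}\le0.016 .$$

**3°.** Under the parameter $c$, the benchmark accepts one of the two sides with probability at most $1/2$. Let $\psi(\omega)\in[0,1]$ be its probability of accepting that side on observing $\omega$, and let $G'$ be the part of $G$ on that side. Put
$$f=\sum_{i\in G'}2\nu_i\,p_{x_i}/p_c,\qquad a=\mathbf E_cf=2\nu(G').$$
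By 2° and $\nu(G')\le1/2$,
$$\mathbf E_c(f-a)^2=4\sum_{i,j\in G'}\nu_i\nu_j\big(e^{\Delta_i^T\Delta_j}-1\big)\le0.032 .$$
The benchmark has risk at most $1/4$, so
$$\tfrac34a\le\mathbf E_cf\psi\le a\,\mathbf E_c\psi+\tfrac12\mathbf E_c|f-a|\le\tfrac12a+0.09 .$$
Thus $a\le0.36$, and $\nu(G)\le0.18+0.5$. ∎

### A.4 Proofs of Proposition 4.3 and Theorem 2.1(ii)

**1°.** The optimality conditions in step 2 are $\sum_{i\in S}\nu_i\Delta_i=0$ and $\Delta_i^T(x-x_i)\ge0$ for $x\in X_i\cap\mathcal C$. In particular, $c$ is a convex combination of the $x_i$.

Suppose no piece dies in step 2. Then $b_i\ge\Delta_i^Tx_i$, and the updated $\mathcal C$ has width at most $B$ in the direction of each $\Delta_i$. For every $z$ in the updated $\mathcal C$ we thus have
$$\sum_{i\in S}\nu_i(b_i-\Delta_i^Tz)\ge J,\qquad|b_i-\Delta_i^Tz|\le B\|\Delta_i\|\quad(i\in S).\tag{7}$$

**2°.** We bound the length of a round. Consider two consecutive executions of step 3 in the same round, with data $(S,c,\Delta,b,J)$ and $(S',c',\Delta',J')$. We have $S'\subset S$ and $\nu(S\setminus S')\le\beta$. The points $x_i'$ and $c'$ satisfy all constraints added up to and including the first execution. By (7) with $z=c'$ and the Cauchy–Schwarz inequality,
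$$\sum_{i\in S'}\nu_i\Delta_i^T\Delta_i'\ge\sum_{i\in S'}\nu_i(b_i-\Delta_i^Tc')\ge J-B\sqrt{\beta h}.$$
Consequently,
$$\sum_{i\in S'}\nu_i\|\Delta_i'-\Delta_i\|^2\le J'-J+2B\sqrt{\beta h}=J'-J+\alpha_1^2/2 .$$

On the other hand, $|u^T\Delta_i'|\le2\alpha_k$ for every $u\in U_k$ from the first execution. By Proposition 4.2, $\|\Delta_i'-\Delta_i\|\ge2\alpha_1$ on a subset of $S'$ of weight at least $0.3-\beta\ge1/4$. The left side of the last display is therefore at least $\alpha_1^2$, and $J'\ge J+\alpha_1^2/2$.

Step 3 is thus executed at most $1+2h/\alpha_1^2$ times in a round. By (4) there are at most $\Lambda^{O(1)}$ rounds. Returns caused by the death of a piece occur at most $N$ times in all. Whatever the answers are, the numbers of questions satisfy
$$q_{\rm coarse}\le N(N+\Lambda^{O(1)}),\qquad q_k\le e^k\Lambda^{O(1)}.\tag{8}$$
Each $U_k$ also has at most $N$ elements, and affine hulls can be found by linear optimization. The test is therefore efficient.

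**3°.** Let $\mu\in X_{i_*}$. Condition on the data of all responders and pilots. For the analysis, freeze the process at the first inaccurate answer, so that $\mu\in\mathcal C$ whenever step 4 is executed.

At such a step $i_*\in S$ and $\Delta_{i_*}^T\mu\ge b_{i_*}$, which gives $\mathbf EF_{i_*}^{-1}\le1$. Thus $1/W_{i_*}$ is a nonnegative supermartingale. By the maximal inequality, $W_{i_*}$ never falls below $10^{-3}$, except with probability $10^{-3}$.

**4°.** Let $\Phi=(W^{(1)}W^{(2)})^{1/2}$, so that initially $\Phi\le N$. By the arithmetic-geometric mean inequality, a round of type a multiplies $\Phi$ by at most $\nu(S)<1-\beta$. A round of type b multiplies it by at most $\sum_{i\in S}\nu_iF_i$.

In the latter case let $S_0=\{i\in S:\|\Delta_i\|\le4B\}$. For $i\in S_0$ we have $\mathbf EF_i=e^{\delta s_i}$, where
$$s_i=-\tfrac14(b_i-\Delta_i^T\mu)+\tfrac1{16}\|\Delta_i\|^2,\qquad|s_i|\le\tfrac12B\|\Delta_i\|\le2B^2 .$$
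Apply (7) with $z=\mu$. The indices outside $S_0$ contribute at most $\sum_{i\in S\setminus S_0}\nu_iB\|\Delta_i\|\le J/4$ to its first sum. Hence
$$\sum_{i\in S_0}\nu_is_i\le-\tfrac3{16}J+\tfrac1{16}J=-\tfrac18J .$$
Using $e^s\le1+s+s^2$ for $|s|\le1$, we get
$$\mathbf E\sum_{i\in S}\nu_iF_i\le1-\frac{\delta J}8+\frac{\delta^2B^2J}4\le1-\frac{\delta h}{16}.$$

It follows that $\Phi\exp\{\beta n_a+\delta hn_b/16\}$ is a supermartingale along the rounds. Except with probability $10^{-3}$, it stays below $10^3N$. On that event (4) implies $\Phi\le10^3e^{-\Lambda}<10^{-3}$. The test then stops by the weight rule and never takes the arbitrary decision.

**5°.** Suppose $\mathcal H_1$ is false, and let $\mu+\xi$ be the observation used for the least squares pilot $\omega_0$. Then $\|\omega_0-\mu\|^2\le2\xi^T(\omega_0-\mu)$. The vector $\omega_0-\mu$ lies in one of at most $N$ fixed subspaces of dimension at most $d+1$. If $\Pi_i$ are their projectors, $\|\omega_0-\mu\|\le2\max_i\|\Pi_i\xi\|$. Since $\mathbf E\exp\{\|\Pi_i\xi\|^2/4\}\le2^{(d+1)/2}$,
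$$\mathrm{Prob}\{\|\omega_0-\mu\|^2>16(d+1+2\Lambda)\}\le e^{-\Lambda}\le10^{-3}.$$

The exceptional events of Proposition 4.1 have total probability at most $2\cdot10^{-3}$ over all responders. Outside these events and the one just bounded, all answers are accurate, and a responder can give up only when $\mathcal H_1$ is true. Together with 3° and 4°, this bounds the error probability by $5\cdot10^{-3}$.

**6°.** We add up the observation time. Put $\lambda=\ln\Lambda$. By (4), the slices take time at most $32\Lambda/h+\delta$. The pilots take $O(1)\lambda$. By (3) and (8):

- the coarse responder takes $O(1)\Lambda^4/B^2=O(1)$;
- responder $k\le\theta$ takes $O(1)h(k+\lambda)^4/k^2$;
- responder $k>\theta$ takes $O(1)h\theta^3/k$.

The sum over powers of two $k\le10^4h$ is $O(1)h[\lambda^4+\min\{h,\theta\}^2]$. This proves Proposition 4.3.

**7°.** The choice $h=\Lambda^{1/4}$ gives time $O(1)\Lambda^{3/4}$. Put $\Theta=\ln^2\Lambda+\ln(d+2)$. If $\Theta\le\sqrt\Lambda$, the choice $h=\sqrt\Lambda/\Theta$ gives time $O(1)\sqrt\Lambda\,\Theta$. Otherwise the first bound is already the smaller one.

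It remains to pass from two sides to many hypotheses. Label the hypotheses by distinct vectors in $\{0,1\}^p$, where $2^p\le2M$. Each $y\in\{0,1\}^p$ divides them into two sides, according to the parity of the inner product of the label with $y$. Run the test for every $y$ on the same observations, independent of those used for the shortlist. Accept the hypothesis that agrees with the most outcomes.

Two labels differ on exactly half of the divisions. An error therefore requires at least a quarter of the runs to err. By Markov's inequality this has probability at most $0.04$ when the true piece is shortlisted. The total risk is at most $1/16+0.04<1/4$, which proves (ii). ∎

### A.5 Proof of Theorem 2.1(iii)

Rescale so that the benchmark sees one observation from $\mathcal N(\mu,I)$. The competing test then sees $\omega\sim P_\mu:=\mathcal N(\mu,I/\kappa)$, where $\kappa=K/\bar K$. Put $m=\lceil64\ln Q\rceil$ and $\rho^2=32\sqrt m$. The assumption on $K$ gives $e^{\kappa\rho^2}\le\sqrt M$.

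Let $u$ be uniform on the sphere of radius $\rho$. We use the standard cap bound $\mathrm{Prob}\{z^Tu\ge s\rho\}\le e^{-ms^2/2}$ for unit vectors $z$.

**1°.** Let $\bar P=\mathbf E_uP_u$. Each ratio $dP_u/dP_0$ has second moment $e^{\kappa\rho^2}$ under $P_0$. For independent copies $y_1,\dots,y_M$ of $u$, the Cauchy–Schwarz inequality gives
$$\mathbf E\Big\|\frac1M\sum_jP_{y_j}-\bar P\Big\|_{\rm TV}\le\big(e^{\kappa\rho^2}/M\big)^{1/2}\le0.1 .$$
Fix points $y_j$ for which this distance is at most $0.1$. They form $\mathcal H_2$. Let $\mathbb B$ be the centered ball of radius $\rho/2$, and let $\mathcal H_1$ be given by
$$X_u=\mathrm{Conv}(\mathbb B\cup\{u\}).$$
Call $u$ *admissible* if $|u^Ty_j|\le\rho^2/4$ for all $j$. This fails with probability at most $2Me^{-m/32}\le2/M$. The admissible $u$ index our family.

**2°.** For admissible $u$, let $\Pi$ project onto $u^\perp$. Then $\|\Pi\mu\|^2\le\rho^2/4$ on $X_u$, while $\|\Pi y_j\|^2\ge15\rho^2/16$. For an observation $\omega'\sim\mathcal N(\mu,I)$, the statistic $\|\Pi\omega'\|^2-(m-1)$ has mean $\|\Pi\mu\|^2$ and variance at most $2m+4\rho^2$. By Chebyshev's inequality, comparing it with $\rho^2/2$ gives risk at most
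$$16(2m+4\rho^2)/\rho^4=1/32+2/\sqrt m<1/4 .$$
A benchmark therefore exists.

**3°.** Since the other pieces are points, a convex step minimizes a closed convex function $f$ over the null set. Let $v=\min_{\mathbb B}f$, possibly $+\infty$. The convex set $\{f<v\}$ does not meet $\mathbb B$. There is thus a unit vector $z$, determined by $f$, such that $z^Tx\ge\rho/2$ on this set.

If $z^Tu<\rho/2$, every $x\in X_u\setminus\mathbb B$ has $z^Tx<\rho/2$. A minimizer of $f$ over $\mathbb B$ is then also a minimizer over $X_u$. We let the solver for $X_u$ return the answer for $\mathbb B$ whenever that answer is valid.

**4°.** Let $\mathcal T$ be a test making at most $Q$ convex steps. Let $\mathcal T_0$ be the same test with all steps answered for $\mathbb B$. Its run, including the vectors $z$ of 3°, depends only on $\omega$ and its own randomness. Let $E$ be the event that one of these vectors satisfies $z^Tu\ge\rho/2$. Outside $E$, the test $\mathcal T$ on the problem $X_u$ agrees with $\mathcal T_0$.

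Draw $u$ uniformly, and consider two experiments.

- Let $\mu$ be uniform on $\{y_j\}$, independently of $u$. Then $\omega$ is independent of $u$, so $\mathrm{Prob}(E)\le Qe^{-m/8}\le Q^{-7}$.
- Let $\mu=u$. The preceding bound also holds when $\omega\sim P_0$ is independent of $u$. A change of measure and the Cauchy–Schwarz inequality give $\mathrm{Prob}(E)\le(Q^{-7}e^{\kappa\rho^2})^{1/2}\le Q^{-3}$.

By 1°, the error probabilities of $\mathcal T_0$ in these two experiments sum to at least $0.9$. If $\mathcal T$ had risk at most $0.4$ for every admissible $u$, they would sum to at most $0.8+4/M+2Q^{-3}<0.9$. This contradiction proves (iii). ∎

## References

1. L. Birgé. Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* 65 (1983).
2. A. Blum, M. Hardt. The Ladder: a reliable leaderboard for machine learning competitions. arXiv:1502.04585.
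3. A. Brieden, P. Gritzmann, R. Kannan, V. Klee, L. Lovász, M. Simonovits. Deterministic and randomized polynomial-time approximation of radii. *Mathematika* 48 (2001).
4. I. Csiszár. I-divergence geometry of probability distributions and minimization problems. *Ann. Probab.* 3 (1975).
5. T. Dietterich, G. Bakiri. Solving multiclass learning problems via error-correcting output codes. *J. Artif. Intell. Res.* 2 (1995).
6. C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth. Preserving statistical validity in adaptive data analysis. arXiv:1411.2664.
7. C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth. Generalization in adaptive data analysis and holdout reuse. arXiv:1506.02629.
8. G. Elliott, U. Müller, M. Watson. Nearly optimal tests when a nuisance parameter is present under the null hypothesis. *Econometrica* 83 (2015).
9. A. Goldenshluger, A. Juditsky, A. Nemirovski. Hypothesis testing by convex optimization. *Electron. J. Stat.* 9 (2015); arXiv:1311.6765.
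10. M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. *FOCS* (2010).
11. Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
12. Z. Jia, Y. Polyanskiy. Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734.
13. A. Juditsky, A. Nemirovski. *Statistical Inference via Convex Optimization.* Princeton University Press, 2020.
14. A. Juditsky, A. Nemirovski. Recovering linear images of sparse signals from indirect observations. arXiv:2609.06182.
15. L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1 (1973).
16. Y. Li, M. Neykov. Efficient robust constrained signal detection via Kolmogorov width approximations. arXiv:2605.11238.
17. Y.-X. Wang, J. Lei, S. Fienberg. A minimax theory for adaptive data analysis. arXiv:1602.04287.
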